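\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\logic}{\mathsf{GandLP^2}}
\newcommand{\gptwo}{\mathsf{GP^2}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bh}{\mathsf{bh}}
\newcommand{\tot}{\mathsf{total}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

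\title{A short decidability proof for two-variable logic with\\ global and local Presburger quantification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikt, Lu, Perry and Tan recently proved that finite satisfiability is decidable for a two-variable logic with two kinds of linear constraints: local ones, on the numbers of neighbors of an element, and global ones, on the cardinalities of definable sets. We give a short proof of their theorem. If the counting equations of a sentence allow all vertex types and edge types to be frequent at once, edge swaps produce a model. Otherwise some type is rare, and we eliminate it by deleting a bounded number of vertices, whose local constraints turn into global ones. The only outside result used is the effective semilinearity of Presburger-definable sets. The proof also covers structures with self-loops, and shows that the spectrum of every sentence is effectively semilinear.
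\end{abstract}

\section{Introduction}\label{sec:intro}

Two-variable logic remains decidable over finite structures when it can count up to fixed thresholds~\cite{GOR,PST}. It becomes undecidable when it can compare arbitrary counts by linear inequalities~\cite{BOPT}. Decidability returns in the guarded logic $\gptwo$, whose inequalities count only the neighbors of an element~\cite{BOPT,BLT}. Benedikt, Lu, Perry and Tan~\cite{BLPT} went further with the logic $\logic$, which also has inequalities between counts taken over the whole structure, provided that no single inequality uses both kinds. Their main theorem is that its finite satisfiability problem is decidable. From this they deduce decidability of satisfiability for graph neural networks with truncated ReLU activations in which no layer mixes local and global aggregation.

Our contribution is a simpler proof of that theorem. The difficulty is that counting equations naturally describe multigraphs, whereas a structure is a simple graph. For $\gptwo$, parallel edges can be removed by copying the multigraph and swapping edges between the copies~\cite{BLT}. Global constraints may forbid copying. The proof in~\cite{BLPT}, which is the only earlier one we know, therefore splits a model into a bounded \emph{kernel} and a repeatable \emph{village}. Both may contain phantom vertices, and a second system of constraints describes the villages that fit a given kernel.

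We need none of these objects. Once a vertex is deleted, and each remaining vertex remembers how it was joined to it, \emph{the local constraint of the deleted vertex is a global constraint on the rest of the graph}. Deletion thus leads to another instance of the same problem. This lets us eliminate rare types one at a time, so we only ever have to construct a model when every type is frequent.

Several ingredients come from earlier work. From~\cite{BLPT} we take the orientation of edges, the decomposition of neighborhoods into bases and shared periods, and the resulting Presburger overapproximation, which build on~\cite{PH,BLT}. Our rare vertex types correspond to their kings. Edge swaps are classical in the study of degree sequences~\cite{Hakimi}, and the principle that counting equations suffice for large graphs of bounded degree underlies~\cite{KT}. Recording a deleted vertex in the labels of the others is a standard device; see the removal lemma of~\cite{GS18}. The shape of our recursion, which eliminates a bounded quantity or else makes all quantities large together, follows the decision procedure for prequadratic Diophantine inequalities in~\cite{GMWK}. What we add is a formulation of the problem that is closed under deletion, with an induction measure that deletion does not increase. Everything we need from these sources is proved below.

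\section{Two-variable Presburger logic and the main result}\label{sec:results}

\begin{definition}[Linear and semilinear sets, Presburger formulas]
For $\bfb\in\bbN^m$ and a finite set $P\subseteq\bbN^m$, the \emph{linear set} $\cL(\bfb;P)$ consists of the vectors $\bfb+\sum_{\bfp\in P}i_\bfp\,\bfp$ with all $i_\bfp\in\bbN$. We call $\bfb$ its \emph{base} and the members of $P$ its \emph{periods}. Finite unions of linear sets are \emph{semilinear}. A \emph{Presburger formula} is a first-order formula over $(\bbN,0,1,+,<)$.
\end{definition}

\begin{fact}[Ginsburg and Spanier~\cite{GS66}]\label{fact:gs}
From a Presburger formula with $m$ free variables one can compute finitely many pairs $(\bfb,P)$ such that its set of solutions in $\bbN^m$ is the union of the sets $\cL(\bfb;P)$. For $m=0$, this amounts to deciding whether a Presburger sentence is true.
\end{fact}

Vocabularies consist of unary and binary predicates, and structures are finite and nonempty. The term $\#_y[\varphi]$ denotes the number of values of $y$ that satisfy $\varphi$.

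\begin{definition}[$\logic$]
Formulas are built from atoms in the variables $x,y$, including equalities, using Boolean connectives and the two quantifiers below, in which $x$ and $y$ may also be exchanged. Here $\lambda_i$ and $\delta$ are integers, and $\circledast$ is one of $=,\neq,\le,\ge,<,>$.
\begin{itemize}
\item \textbf{(Local)} $\sum_i\lambda_i\cdot\#_y[\epsilon_i(x,y)\wedge\varphi_i(x,y)]\circledast\delta$, where each $\varphi_i$ is a formula and each \emph{guard} $\epsilon_i$ is an atom containing both variables. This formula has $x$ free.
\item \textbf{(Global)} $\sum_i\lambda_i\cdot\#_y[\varphi_i(y)]\circledast\delta$, where each $\varphi_i$ is a formula with no free variable other than $y$. This formula is a sentence.
\end{itemize}
\end{definition}

The definition in~\cite{BLPT} also lists guarded quantification and quantification of one-variable formulas. These are special cases, since $\exists y\,\varphi$ is $\#_y[\varphi]\ge1$. It also gives global formulas a dummy free variable, which does not affect their truth.

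\begin{theorem}[$\logic$ decidability~\cite{BLPT}]\label{thm:main}
It is decidable whether a $\logic$ formula is satisfied in some finite structure.
\end{theorem}

We allow self-loops in structures. To recover the loop-free semantics of~\cite{BLPT}, conjoin $\forall x\,\neg R(x,x)$ for each binary predicate $R$. We work with sentences; free variables are eliminated in Appendix~\ref{app:normal}.

\section{High-level proof outline}\label{sec:outline}

We first restate the problem in terms of degrees in graphs.

\begin{definition}[Multigraph, graph, behavior]
A \emph{multigraph} is finite, directed and possibly empty. Each vertex has a \emph{label} from a finite set $\Lambda$, and each edge has a \emph{color} from a finite set $C$. It is a \emph{graph} if it has no self-loops and any two vertices are joined by at most one edge, regardless of color and direction.

The \emph{behavior} of a vertex $v$ is the vector $\bh(v)\in\bbN^{C\times\{\out,\inc\}}$ whose entries $(c,\out)$ and $(c,\inc)$ are the numbers of edges of color $c$ leaving and entering $v$. The \emph{degree} of $v$ is the sum of these entries over all colors.
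\end{definition}

\begin{definition}[Specification, model, count, rank]
A \emph{specification} $\cS$ consists of finite sets $T$, $\Lambda$ and $C$ of types, labels and colors; a map $\tau\colon\Lambda\to T$; an integer matrix $A_\pi$ for each type $\pi$; an integer vector $\bfr_\ell$ for each label $\ell$; and a Presburger formula $\Gamma$ with variables $(n_\ell)_{\ell\in\Lambda}$. A graph is a \emph{model} of $\cS$ if it satisfies the following constraints.
\begin{itemize}
\item \textbf{(Local)} $A_{\tau(\ell)}\,\bh(v)\ge\bfr_\ell$ componentwise, for every vertex $v$, where $\ell$ is the label of $v$.
\item \textbf{(Global)} $\Gamma$ holds when each $n_\ell$ is the number of vertices labeled $\ell$.
\end{itemize}
We call $\cS$ \emph{satisfiable} if it has a model. A vertex labeled $\ell$ has type $\tau(\ell)$. The \emph{count} of a type is the number of vertices of that type, and the count of a color is the number of edges of that color. The \emph{rank} of $\cS$ is $|T|+|C|$.
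\end{definition}

Labels of the same type share their matrix, and \emph{labels do not contribute to the rank}. This matters because deleting a vertex will create many new labels, but no new matrix.

The next lemma is a routine translation, proved in Appendix~\ref{app:normal}.

\begin{lemma}[Normal form]\label{lem:normal}
From a $\logic$ sentence $\Phi$ one can compute finitely many specifications such that, for every $n$, $\Phi$ has a model with $n$ elements if and only if one of them has a model with $n$ vertices.
\end{lemma}

Satisfiability of specifications is decided by recursion on the rank, using two lemmas.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
There is an algorithm that, given $\cS$, either correctly reports that $\cS$ is satisfiable, or returns a number $k$ such that every model of $\cS$ has a type or color of count at most $k$.
\end{lemma}

\begin{lemma}[Rank reduction]\label{lem:reduction}
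From $\cS$ and $k$ one can compute a finite list of specifications, each of rank smaller than that of $\cS$, with two properties.
\begin{enumerate}
\item If a member of the list is satisfiable, then so is $\cS$.
\item If some model of $\cS$ has a type or color of count at most $k$, then a member of the list is satisfiable.
\end{enumerate}
\end{lemma}

Colors must be counted as well as types. Suppose that one vertex needs two outgoing edges of color $c$, another needs two incoming ones, and $c$ is forbidden elsewhere. This forces a double edge, however many other vertices of each type there are.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a specification $\cS$. We prove Lemma~\ref{lem:dichotomy} in the first two subsections and Lemma~\ref{lem:reduction} in the third.

\subsection{Overapproximating the models}

Let $\cB_\ell$ be the set of behaviors allowed for the label $\ell$, that is, the vectors $\bfd$ of natural numbers with $A_{\tau(\ell)}\bfd\ge\bfr_\ell$. Use Fact~\ref{fact:gs} to write each $\cB_\ell$ as a union of linear sets. Let $B_\ell$ be the set of their bases, and let $P_\pi$ collect the periods obtained for all labels of type $\pi$.

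Every $\bfp\in P_\pi$ satisfies $A_\pi\bfp\ge\mathbf 0$, because for some $\ell$ and $\bfb$ we have $A_\pi(\bfb+t\bfp)\ge\bfr_\ell$ for all $t\in\bbN$. Adding $\bfp$ therefore preserves the local constraint of \emph{every} label of type $\pi$, and so
\begin{equation}\label{eq:periods}
\cB_\ell=\bigcup_{\bfb\in B_\ell}\cL(\bfb;P_{\tau(\ell)}).
\end{equation}

\begin{definition}[Overapproximation $\Omega$]
Let $\bfz$ be a tuple with a variable $z_{\ell,\bfb}$ for each label $\ell$ and $\bfb\in B_\ell$, and a variable $z_{\pi,\bfp}$ for each type $\pi$ and $\bfp\in P_\pi$. Put
\[
n_\ell(\bfz):=\sum_{\bfb}z_{\ell,\bfb},
\qquad
\tot(\bfz):=\sum_{\ell,\bfb}z_{\ell,\bfb}\,\bfb+\sum_{\pi,\bfp}z_{\pi,\bfp}\,\bfp .
\]
The \emph{overapproximation} of $\cS$ is the Presburger formula
\[
\Omega(\bfz):=\Gamma\bigl((n_\ell(\bfz))_{\ell\in\Lambda}\bigr)\ \wedge\ \bigwedge_{c\in C}\tot(\bfz)(c,\out)=\tot(\bfz)(c,\inc).
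\]
The \emph{counts} of $\bfz$ are $N_\pi(\bfz):=\sum_{\tau(\ell)=\pi}n_\ell(\bfz)$ for $\pi\in T$, and $N_c(\bfz):=\tot(\bfz)(c,\out)$ for $c\in C$. They are linear forms with non-negative integer coefficients.
\end{definition}

\emph{Every model of $\cS$ gives a solution of $\Omega$ with the same counts.} Indeed, by~\eqref{eq:periods} we can write the behavior of each vertex as a base plus a sum of periods. Let $z_{\ell,\bfb}$ be the number of vertices with label $\ell$ and base $\bfb$, and let $z_{\pi,\bfp}$ be the total number of times $\bfp$ is used at vertices of type $\pi$. Then $n_\ell(\bfz)$ is the number of vertices labeled $\ell$, and $\tot(\bfz)$ is the sum of all behaviors. Its entries $(c,\out)$ and $(c,\inc)$ both equal the number of edges of color $c$.

\subsection{From solutions to a model}

\begin{lemma}[Swapping]\label{lem:swap}
Suppose that a multigraph has all degrees at most $D$, and more than $2D(D+1)$ edges of each color. Then there is a graph on the same labeled vertices in which every vertex has the same behavior as before.
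\end{lemma}

\begin{proof}
Among the multigraphs with these vertices and behaviors, choose one that maximizes the number of \emph{adjacent pairs}: sets of two distinct vertices joined by some edge. It still satisfies the hypotheses, since these depend only on the behaviors.

Suppose that an edge $e$ from $u$ to $v$ is a self-loop, or joins the same two vertices as another edge. Let $X$ consist of $u$, $v$ and all their neighbors. Then $|X|\le2(D+1)$, so at most $2D(D+1)$ edges touch $X$. Hence some edge $e'$ with the color of $e$ runs from a vertex $u'\notin X$ to a vertex $v'\notin X$. Replace $e$ and $e'$ by edges of that color from $u$ to $v'$ and from $u'$ to $v$. No behavior changes.

Both $\{u,v'\}$ and $\{u',v\}$ are new adjacent pairs, and by the choice of $e$ the only pair that can be lost is $\{u',v'\}$. If $u'\neq v'$, we gain two different pairs and lose at most one. If $u'=v'$, we gain at least one and lose none. Either case contradicts maximality.
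\end{proof}

\begin{lemma}[Realizing a ray of solutions]\label{lem:ray}
Let $\bfu,\bfw$ be vectors of natural numbers such that $\bfu+t\bfw$ is a solution of $\Omega$ for all $t\in\bbN$, and all counts of $\bfw$ are positive. Then for every $t$ above a computable bound, $\cS$ has a model with $n_\ell(\bfu+t\bfw)$ vertices of each label $\ell$.
\end{lemma}

\begin{proof}
Let $M$ be the sum of the entries of $\bfu+\bfw$. Let $K$ bound the sum of the entries of each vector in the sets $B_\ell$ and $P_\pi$, and put $D:=(M+1)K$. Take any $t>2D(D+1)$ and let $\bfz:=\bfu+t\bfw$. Every count of $\bfz$ is at least $t$, while the entries of $\bfz$ sum to at most $tM$.

For each $\ell$ and $\bfb\in B_\ell$, create $z_{\ell,\bfb}$ vertices labeled $\ell$, and give each of them the base $\bfb$. These vertices satisfy the global constraint. For each type $\pi$, take $z_{\pi,\bfp}$ copies of every $\bfp\in P_\pi$. There are at most $tM$ copies in all, and at least $t$ vertices of type $\pi$. So we can distribute the copies among these vertices, giving at most $M$ to each. Let $\bfd_v$ be the sum of the base and the periods given to $v$. By~\eqref{eq:periods}, $\bfd_v$ satisfies the local constraint of $v$. Its entries sum to at most $D$, and $\sum_v\bfd_v=\tot(\bfz)$.

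Attach to each vertex $v$ the outgoing and incoming half-edges prescribed by $\bfd_v$. Since $\bfz$ satisfies $\Omega$, each color $c$ has $N_c(\bfz)\ge t$ outgoing half-edges and equally many incoming ones. Pair them arbitrarily. The result is a multigraph with $\bh(v)=\bfd_v$ for all $v$, and Lemma~\ref{lem:swap} turns it into a model.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Use Fact~\ref{fact:gs} to write the solution set of $\Omega$ as a finite union of linear sets. Call such a set $\cL(\bfu;W)$ \emph{growing} if all counts of the sum $\bfw$ of its periods are positive. If some set is growing, then $\cS$ is satisfiable by Lemma~\ref{lem:ray}, and we report this.

Otherwise each set $\cL(\bfu;W)$ has a type or color $\alpha$ with $N_\alpha(\bfw)=0$. Then $N_\alpha$ vanishes on every period, so it takes the constant value $N_\alpha(\bfu)$ on that set. Return the largest of these constants, or $0$ if there are no sets. This is correct because every model gives a solution with the same counts.
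\end{proof}

\subsection{Deleting vertices}

Let $E$ consist of the zero vector and the unit vectors of $\bbN^{C\times\{\out,\inc\}}$. For $\bfe\in E$, let $\widetilde\bfe$ be the result of exchanging $\out$ and $\inc$.

\begin{definition}[Deleting a vertex from a graph]
Let $v_0$ be a vertex of a graph $G$. For $v\neq v_0$, let $\bfe_v\in E$ be the contribution to $\bh(v)$ of the edge between $v$ and $v_0$, or zero if there is no such edge. The graph $G/v_0$ is obtained by removing $v_0$ with its edges, and changing the label $\ell$ of each remaining vertex $v$ to $(\ell,\bfe_v)$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:delete}
\bh_G(v)=\bh_{G/v_0}(v)+\bfe_v\quad\text{for }v\neq v_0,
\qquad\qquad
\bh_G(v_0)=\sum_{v\neq v_0}\widetilde{\bfe}_v .
\end{equation}

\begin{definition}[Deleting a vertex from a specification]
For a label $a$, the specification $\cS/a$ has the same types, colors and matrices as $\cS$. Its labels are the pairs $(\ell,\bfe)\in\Lambda\times E$, with
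\[
\tau(\ell,\bfe):=\tau(\ell),\qquad \bfr_{\ell,\bfe}:=\bfr_\ell-A_{\tau(\ell)}\bfe .
\]
Its global constraint is
\[
\Gamma\Bigl(\bigl([\ell=a]+\textstyle\sum_{\bfe}n_{\ell,\bfe}\bigr)_{\ell\in\Lambda}\Bigr)
\ \wedge\
A_{\tau(a)}\Bigl(\sum_{\ell,\bfe}n_{\ell,\bfe}\,\widetilde\bfe\Bigr)\ge\bfr_a ,
\]
where square brackets denote $1$ if the enclosed condition holds and $0$ otherwise.
\end{definition}

\begin{lemma}[Deletion]\label{lem:delete}
The models of $\cS/a$ are exactly the graphs $G/v_0$, where $G$ is a model of $\cS$ and $v_0$ is a vertex of $G$ labeled $a$.
\end{lemma}

\begin{proof}
Every graph with labels in $\Lambda\times E$ has the form $G/v_0$ with $v_0$ labeled $a$: add a new vertex $v_0$ and join it to the others as their labels prescribe. So it suffices to compare the constraints on $G$ and on $G/v_0$.

By the first equation in~\eqref{eq:delete}, a vertex $v\neq v_0$ satisfies its local constraint in $G$ exactly when it does so in $G/v_0$. By the second, the local constraint of $v_0$ is equivalent to the second conjunct of the new global constraint. The first conjunct says that $G$ satisfies $\Gamma$.
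\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For a type or color $\alpha$, define a specification $\cS-\alpha$ as follows. If $\alpha$ is a type, discard it together with its labels, and substitute $0$ for their variables in $\Gamma$. If $\alpha$ is a color, discard it together with its two columns in each matrix. The rank drops by one, and the models of $\cS-\alpha$ are the models of $\cS$ in which $\alpha$ has count $0$.

The list consists of all specifications
\[
(\cS/a_1/\cdots/a_j)-\alpha,
\]
where $0\le j\le k$, each $a_i$ is a label of $\cS/a_1/\cdots/a_{i-1}$, and $\alpha$ is a type or color of $\cS$. Deletion leaves the rank unchanged, so each has smaller rank than $\cS$.

The first property follows by applying Lemma~\ref{lem:delete} $j$ times. For the second, take a model of $\cS$ in which $\alpha$ has count at most $k$. Delete, one at a time, the vertices of type $\alpha$ if $\alpha$ is a type, or the sources of the edges of color $\alpha$ if $\alpha$ is a color. By Lemma~\ref{lem:delete} we reach a model of some $\cS/a_1/\cdots/a_j$ with $j\le k$. The surviving vertices and edges keep their types and colors, so $\alpha$ now has count $0$.
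\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:normal}, it suffices to decide whether a specification $\cS$ is satisfiable. Run the algorithm of Lemma~\ref{lem:dichotomy}. If it reports that $\cS$ is satisfiable, we are done. Otherwise it returns a number $k$, and $\cS$ is satisfiable if and only if some member of the list that Lemma~\ref{lem:reduction} computes from $\cS$ and $k$ is satisfiable. Test the members recursively. The recursion terminates because each list is finite and the rank decreases; at rank $0$ the list is empty.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof does not improve the tower upper bound of~\cite{BLPT}. One round can multiply the number of labels by $(2|C|+1)^k$, and the next value of $k$ depends on the enlarged specification. We do not know whether an elementary procedure exists. We have also not revisited the separate $\mathsf{NEXP}$-completeness result of~\cite{BLPT} for the modal variant of the logic.

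The same recursion describes the \emph{spectrum} of a sentence, the set of sizes of its finite models. Semilinearity of spectra is announced in~\cite{BLPT} for $\gptwo$, and we obtain it for the full logic. In contrast, the vectors listing the number of elements of each $1$-type need not form a semilinear set, even for $\gptwo$~\cite{BLT}.

\begin{corollary}[Spectra]
The spectrum of a $\logic$ sentence is semilinear, and a representation of it can be computed.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:normal} it suffices to treat a specification $\cS$, which we do by induction on the rank. If $T$ is empty, only the empty graph needs to be tested. Otherwise, split the solutions of $\Omega$ into linear sets and define $k$ as in the proof of Lemma~\ref{lem:dichotomy}, using only the sets that are not growing. Let $Y$ be the union of the spectra of the specifications $(\cS/a_1/\cdots/a_j)-\alpha$ listed in Lemma~\ref{lem:reduction}, each shifted up by its $j$. By induction, $Y$ is effectively semilinear. It lies in the spectrum of $\cS$, and contains the size of every model whose solution lies in a non-growing set.

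Write $n(\bfz):=\sum_\ell n_\ell(\bfz)$. Consider a growing set $\cL(\bfu;W)$ with period sum $\bfw$, and let $s:=n(\bfw)>0$. Let $\bfu'$ range over the finitely many vectors obtained by adding each period to $\bfu$ fewer than $s$ times. By Lemma~\ref{lem:ray}, the spectrum contains $n(\bfu')+ts$ for all $t$ above a computable bound. For every $\bfz\in\cL(\bfu;W)$, the number $n(\bfz)$ is congruent modulo $s$ to some $n(\bfu')$. Hence $Y$ and these arithmetic progressions, taken over all growing sets, cover the spectrum above a computable bound. The smaller sizes can be tested by exhaustive search.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOPT}
B.~Bednarczyk, M.~Or{\l}owska, A.~Pacanowska and T.~Tan.
On classical decidable logics extended with percentage quantifiers and arithmetics.
In \emph{FSTTCS}, 2021.

\bibitem{BLPT}
M.~Benedikt, C.-H.~Lu, A.~Perry and T.~Tan.
Deciding two-variable logic with global and local Presburger quantification.
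arXiv:2610.39108, 2026.

\bibitem{BLT}
M.~Benedikt, C.-H.~Lu and T.~Tan.
Analysis of logics with arithmetic.
arXiv:2508.03574, 2025.

\bibitem{GS66}
S.~Ginsburg and E.~H.~Spanier.
Semigroups, Presburger formulas, and languages.
\emph{Pacific Journal of Mathematics}, 16(2):285--296, 1966.

\bibitem{GMWK}
R.~Givan, D.~McAllester, C.~Witty and D.~Kozen.
Tarskian set constraints.
\emph{Information and Computation}, 174(2):105--131, 2002.

\bibitem{GOR}
E.~Gr\"adel, M.~Otto and E.~Rosen.
Two-variable logic with counting is decidable.
In \emph{LICS}, 1997.

\bibitem{GS18}
M.~Grohe and N.~Schweikardt.
First-order query evaluation with cardinality conditions.
In \emph{PODS}, 2018.

\bibitem{Hakimi}
S.~L.~Hakimi.
On realizability of a set of integers as degrees of the vertices of a linear graph.~I.
\emph{Journal of the Society for Industrial and Applied Mathematics}, 10(3):496--506, 1962.

\bibitem{KT}
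E.~Kopczy\'nski and T.~Tan.
Regular graphs and the spectra of two-variable logic with counting.
\emph{SIAM Journal on Computing}, 44(3):786--818, 2015.

\bibitem{LT}
C.-H.~Lu and T.~Tan.
On two-variable guarded fragment logic with expressive local Presburger constraints.
\emph{Logical Methods in Computer Science}, 20(3), 2024.

\bibitem{PST}
L.~Pacholski, W.~Szwast and L.~Tendera.
Complexity of two-variable logic with counting.
In \emph{LICS}, 1997.

\bibitem{PH}
I.~Pratt-Hartmann.
Complexity of the guarded two-variable fragment with counting quantifiers.
\emph{Journal of Logic and Computation}, 17(1):133--155, 2007.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:normal}: normal form}\label{app:normal}

The argument is the usual renaming of subformulas followed by a passage to types, as in~\cite{LT,BLT,BLPT}.

\myparagraph{Step 1: removing nested quantifiers}
Rewrite every comparison as a Boolean combination of comparisons that use $\ge$. Then repeatedly take an innermost quantified subformula $\theta$ of $\Phi$, so that its counting terms contain only quantifier-free formulas.
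\begin{itemize}
\item If $\theta$ is local, say with free variable $x$, replace it by $U(x)$ for a fresh predicate $U$, and record the axiom $\forall x\,(U(x)\leftrightarrow\theta(x))$. The case of $y$ is symmetric.
\item If $\theta$ is global, branch into two cases. In one, replace $\theta$ by $\top$ and record $\theta$. In the other, replace it by $\bot$ and record $\neg\theta$.
\end{itemize}
On each branch, $\Phi$ ends as a Boolean combination of $\top$ and $\bot$. Keep the branches on which it is true. A structure satisfies $\Phi$ exactly when it has an expansion that satisfies everything recorded on one of these branches. It therefore suffices to construct a specification for a sentence
\begin{equation}\label{eq:flat}
\gamma\ \wedge\ \bigwedge_i\forall x\,\bigl(U_i(x)\leftrightarrow\theta_i(x)\bigr),
\end{equation}
where each $\theta_i$ is a local inequality, $\gamma$ is a conjunction of global inequalities and their negations, and no quantifiers are nested in either.

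\myparagraph{Step 2: encoding structures by graphs}
A \emph{$1$-type} is a truth assignment to the atoms $U(x)$ and $R(x,x)$ over the predicates in~\eqref{eq:flat}. Let both $T$ and $\Lambda$ be the set of $1$-types, with $\tau$ the identity. A color is a triple $(\pi,\eta,\pi')$, where $\pi,\pi'$ are $1$-types and $\eta$ is a truth assignment to the atoms $R(x,y)$ and $R(y,x)$ that makes at least one of them true. A color describes a pair $(x,y)$ of distinct elements with $1$-types $\pi$ and $\pi'$, and determines which quantifier-free formulas hold of that pair.

Call a graph \emph{coherent} if every edge of color $(\pi,\eta,\pi')$ runs from a vertex labeled $\pi$ to a vertex labeled $\pi'$. A nonempty coherent graph encodes a structure on its vertices. Labels give the $1$-types, each edge gives the relations between its endpoints, and distinct non-adjacent vertices are unrelated. Every structure is encoded in this way: join each related pair of distinct elements by one edge, in either direction, with the color that describes it.

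\myparagraph{Step 3: the constraints}
Coherence is a local constraint. At a vertex $v$ labeled $\pi$, we require $\bh(v)(c,\out)\le0$ for each color $c$ whose first component is not $\pi$, and $\bh(v)(c,\inc)\le0$ for each color $c$ whose last component is not $\pi$.

Consider a term $\#_y[\chi(x,y)]$ of some $\theta_i$, evaluated at such a vertex $v$ of a coherent graph. Since $\chi$ includes a guard, only $v$ and its neighbors can be counted. So the value of the term is
\[
[\pi\models\chi(x,x)]\ +\sum_{c\,\models\,\chi(x,y)}\bh(v)(c,\out)\ +\sum_{c\,\models\,\chi(y,x)}\bh(v)(c,\inc).
\]
Thus $\theta_i(v)$ is equivalent to a linear inequality in $\bh(v)$ whose integer coefficients depend only on $\pi$. Its negation is another such inequality, since over the integers $\neg(s\ge\delta)$ means $-s\ge1-\delta$. We require the first if $\pi$ makes $U_i(x)$ true, and the second otherwise. Together with the coherence inequalities, these form the system $A_\pi\bh(v)\ge\bfr_\pi$.

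Finally, obtain $\Gamma$ from $\gamma$ by replacing each term $\#_y[\varphi(y)]$ with $\sum_{\pi\models\varphi}n_\pi$, and conjoining $\sum_\pi n_\pi\ge1$. The models of this specification are exactly the graphs that encode models of~\eqref{eq:flat}. This proves the lemma.\qed

\myparagraph{Formulas with free variables}
Any formula $\varphi(x,y)$ is a Boolean combination of atoms containing both variables and of formulas with at most one free variable. Take fresh unary predicates $X$ and $Y$, and require globally that each holds of exactly one element. In this Boolean combination, replace each atom $\epsilon(x,y)$ by $\exists x\,(X(x)\wedge\exists y\,(\epsilon(x,y)\wedge Y(y)))$, each $\psi(x)$ by $\exists x\,(X(x)\wedge\psi(x))$, and each $\psi(y)$ by $\exists y\,(Y(y)\wedge\psi(y))$. The result is a $\logic$ sentence that is satisfiable exactly when $\varphi$ is.

\end{document}
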